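\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\xrr}{xrr}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\End}{End}

\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ca}{$C^*$-algebra}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}

\title{The optimal estimate for the real rank of extensions}
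\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 46L85; Secondary 46M20.}
\keywords{$C^*$-algebras, dimension theory, real rank, extensions}

\begin{document}

\begin{abstract}
We determine the real rank of an arbitrary extension $0\to A\to E\to B\to 0$ of \ca{s}.
If $A$ and $B$ have different real ranks, then the real rank of $E$ is the larger of the two.
If both have real rank~$n$, then $E$ has real rank $n$ or $n+1$, according to whether or not all unimodular self-adjoint $(n+1)$-tuples lift from the quotient.
We show that the value $n+1$ occurs for every $n$.
We also prove that the extension real rank exceeds the real rank by at most one, and that it is at most one for all stable \ca{s}.
This answers questions of Thiel.
\end{abstract}

\maketitle

\section{Introduction}

The covering dimension of a compact metric space is the larger of the dimensions of an open subset and of its complement.
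The noncommutative counterpart of covering dimension is the \emph{real rank} of Brown and Pedersen \cite{BP91}.
A unital \ca{} has real rank at most $n$ if those self-adjoint tuples $(x_0,\ldots,x_n)$ for which $\sum_j x_j^2$ is invertible are dense among all self-adjoint $(n+1)$-tuples.
Such tuples are called \emph{unimodular}.
The counterpart of the decomposition into an open and a closed set is an extension
\[
0\to A\to E\to B\to 0,
\]
and one would like to read off $\rr(E)$ from $\rr(A)$ and $\rr(B)$.

Elhage Hassan \cite[Th\'eor\`eme~1.4]{Elh95} showed that
\begin{equation}
\label{eq:lower}
\max\{\rr(A),\rr(B)\}\leq\rr(E).
\end{equation}
Brown proved that equality holds if $E$ is CCR, or if all irreducible representations of $A$ are finite-dimensional \cite[Theorems~3.6 and~3.11]{Bro16}.
If $\rr(A)=\rr(B)=0$, then equality holds exactly when projections lift, or equivalently when the index map $K_0(B)\to K_1(A)$ vanishes; see \cite[Theorem~3.14]{BP91} and \cite[Proposition~4]{LR95}.
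For arbitrary extensions, Thiel \cite[Theorems~2.4 and~3.7]{Thi23} obtained
\begin{equation}
\label{eq:Thiel}
\rr(E)\leq\rr(A)+\rr(B)+1 \andSep \rr(E)\leq\max\{\xrr(A),\rr(B)\},
\end{equation}
where $\xrr(A)$ is his \emph{extension real rank}, an invariant defined through the multiplier algebra of $A$.
He bounded $\xrr(A)$ for several classes of algebras in \cite{Thi23,Thi25}, but no general bound in terms of $\rr(A)$ was available.
It was left open in \cite{Thi23} whether the two sides of \eqref{eq:lower} can differ by more than one.
For the stable rank, Rieffel \cite{Rie83} showed that they cannot.

Our first result says that the difference is at most one, and that it is zero unless the ideal and the quotient have the same real rank.

\begin{thmIntro}[\ref{prp:main}]
\label{thmA}
Let $0\to A\to E\to B\to 0$ be an extension of \ca{s}.
If $\rr(A)\neq\rr(B)$, then
\[
\rr(E)=\max\{\rr(A),\rr(B)\}.
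\]
If $\rr(A)=\rr(B)=n$, then $\rr(E)\in\{n,n+1\}$.
\end{thmIntro}

The remaining alternative is decided by a lifting condition, which for $n=0$ amounts to the lifting of projections.
We write $E^+$ for the forced unitization.

\begin{thmIntro}[\ref{prp:criterion}]
\label{thmB}
Let $0\to A\to E\to B\to 0$ be an extension of \ca{s}, and let $n\in\NN$.
Then $\rr(E)\leq n$ if and only if $\rr(A)\leq n$, $\rr(B)\leq n$, and every unimodular self-adjoint $(n+1)$-tuple in $B^+$ lifts to such a tuple in $E^+$.
\end{thmIntro}

To our knowledge, strict inequality in \eqref{eq:lower} had only been observed in the case $\rr(A)=\rr(B)=0$.
We show that it occurs at every level.
Theorem~\ref{thmA} therefore lists exactly the possible triples $(\rr(A),\rr(B),\rr(E))$.

\begin{thmIntro}[\ref{prp:sharp}]
\label{thmC}
For every $n\in\NN$ there is an extension $0\to A\to E\to B\to 0$ of separable, nuclear \ca{s} with $\rr(A)=\rr(B)=n$ and $\rr(E)=n+1$.
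\end{thmIntro}

Our methods also control the extension real rank.

\begin{thmIntro}[\ref{prp:xrr}, \ref{prp:stable}]
\label{thmD}
Every \ca{} $A$ satisfies $\xrr(A)\leq\rr(A)+1$.
If $A$ is stable, then $\xrr(A)\leq 1$.
\end{thmIntro}

Thus $\xrr(A)\leq 1$ whenever $A$ has real rank zero or is stable.
This answers Questions~5.12 and~5.15 in \cite{Thi23}, without the assumptions of simplicity, stable rank one, separability, or the Corona Factorization Property made there.
We also answer \cite[Question~4.5]{Thi25}; see Corollary~\ref{prp:multiplier}.

\medskip

The upper bounds rest on one principle.
To a tuple in $E$ we attach a tuple in~$A^+$ whose unimodularity forces that of the first, and we do this in such a way that every small perturbation of the second tuple comes from a small perturbation of the first.
The substitution $a\mapsto a-e^*ae$ that moves elements into the ideal is taken from the proof of \cite[Theorem~2.4]{Thi23}.
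There, $\rr(B)+1$ entries of the tuple are reserved for producing~$e$.
The identity \eqref{eq:key} allows us to use the same entries both for producing $e$ and for perturbing.
The examples for Theorem~\ref{thmC} use the spaces and bundles of Villadsen's construction \cite{Vil99}, in a dimension where the only obstruction is an integer.

\subsection*{Conventions}

We let $\NN=\{0,1,2,\ldots\}$.
Ideals are closed and two-sided, unless they are called left ideals, in which case they need not be closed.
The forced unitization $A^+$ is the minimal unitization if $A$ is nonunital, and $A\oplus\CC$ otherwise.
In both cases $\rr(A)=\rr(A^+)$, and in the first case this is the definition of $\rr(A)$.
All tuples consist of self-adjoint elements, and they carry the norm $\|x\|=\|\sum_j x_j^2\|^{1/2}$.
The set of unimodular $n$-tuples in a unital \ca{} $E$ is denoted by $\Lg_n(E)_\sa$.
Numbered references to \cite{Thi23,Thi25} follow the arXiv versions.

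\section{The real rank of extensions}
\label{sec:rrExt}

In this section we prove Theorem~\ref{thmA}.
It combines two estimates.
The one that allows an extra dimension for the quotient comes from Lemma~\ref{prp:shear}, and the one that allows an extra dimension for the ideal comes from Proposition~\ref{prp:key}.

\begin{pgr}
\label{pgr:setting}
In the lemmas and propositions of this section and the next, $E$ is a unital \ca{}, $A\neq E$ is an ideal, and $\pi\colon E\to B=E/A$ is the quotient map.
We identify $A^+$ with $A+\CC1\subseteq E$.

For a tuple $x=(x_0,\ldots,x_n)$ in $E$, set $L(x):=Ex_0+\ldots+Ex_n$.
Then $x$ is unimodular if and only if $L(x)=E$.
A \emph{null vector} of $x$ is a nonzero vector in some unital representation of $E$ that is annihilated by every $x_j$.
A noninvertible positive element is annihilated by a state, so the GNS construction shows that $x$ is unimodular if and only if it has no null vector.

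We call a tuple \emph{approximable} if it is a norm limit of unimodular tuples.
Thus $\rr(E)\leq n$ means that all $(n+1)$-tuples in $E$ are approximable.
Since $\pi\colon E_\sa\to B_\sa$ is open, $\rr(B)\leq n$ implies that the $(n+1)$-tuples in $E$ with unimodular image in~$B$ are dense.
\end{pgr}

\begin{lma}
\label{prp:dissipative}
If $(b,a_1,\ldots,a_n)$ is a unimodular tuple in a unital \ca{}, then $c:=b+i\sum_j a_j^2$ is invertible.
\end{lma}
\begin{proof}
Otherwise $c^*c$ or $cc^*$ is not invertible, so $c$ or $c^*$ annihilates a nonzero vector $\xi$ in some unital representation.
The imaginary part of $\langle c\xi,\xi\rangle=0$ is $\sum_j\|a_j\xi\|^2$.
Hence $a_j\xi=0$ for all $j$, and then $b\xi=0$, a contradiction.
\end{proof}

\begin{lma}
\label{prp:shear}
Assume that $\rr(A)\leq n$.
A tuple $x=(x_0,\ldots,x_n)$ in $E$ is approximable in each of the following cases:
\begin{enumerate}
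\item
$\pi(x_0)=1$;
\item
$n\geq 1$ and $(\pi(x_1),\ldots,\pi(x_n))$ is unimodular.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
The map
\[
\theta(y):=(y_0,\ y_1-y_0x_1y_0,\ \ldots,\ y_n-y_0x_ny_0)
\]
is a homeomorphism of $E_\sa^{n+1}$ with $L(\theta(y))=L(y)$ for all $y$.
Hence $x$ is approximable if $\theta(x)$ is.
But $\theta(x)$ has its entries in $A^+$, and $\rr(A^+)\leq n$.

(2)
Choose $z_1,\ldots,z_n\in E$ with $\pi(\sum_{j=1}^n z_jx_j)=1$.
Set $e(y):=\sum_{j=1}^n z_jy_j$ and
\[
\theta'(y):=\big(y_0+e(y)^*(1-x_0)e(y),\ y_1,\ \ldots,\ y_n\big).
\]
Again, $\theta'$ is a homeomorphism of $E_\sa^{n+1}$ with $L(\theta'(y))=L(y)$.
The tuple $\theta'(x)$ is approximable by~(1), and hence so is $x$.
\end{proof}

\begin{pgr}
\label{pgr:perturbation}
Let $x=(b,a_1,\ldots,a_n)$ be a tuple in $E$, and set $c:=b+i\sum_ja_j^2$.
Given $w\in A_\sa^n$, define
\[
b(w):=b+i\sum_{j=1}^n(w_ja_j-a_jw_j) \andSep
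x(w):=\big(b(w),a_1+w_1,\ldots,a_n+w_n\big).
\]
Then $x(w)$ is self-adjoint, it has the same image in $B$ as $x$, and $x(w)\to x$ as $w\to 0$.
The commutators in $b(w)$ cancel the cross terms in $(a_j-w_j)(a_j+w_j)$, so that
\begin{equation}
\label{eq:key}
c-i\sum_{j=1}^n w_j^2
= b(w)+i\sum_{j=1}^n(a_j-w_j)(a_j+w_j)
\ \in\ L(x(w)).
\end{equation}
The point is that the left-hand side contains no term of first order in $w$.
\end{pgr}

\begin{prp}
\label{prp:key}
Assume that $\rr(A)<n$.
Then every $(n+1)$-tuple in $E$ with unimodular image in $B$ is approximable.
\end{prp}
\begin{proof}
Let $x=(b,a_1,\ldots,a_n)$ be such a tuple, and use the notation of Paragraph~\ref{pgr:perturbation}.
By Lemma~\ref{prp:dissipative}, there is $z\in E$ with $\pi(zc)=1$.
For $w\in A_\sa^n$ and $\lambda\in\RR^n$, set
\[
e(w):=z\Big(c-i\sum_{l=1}^n w_l^2\Big) \andSep
\Phi_j(w,\lambda):=a_j+w_j-e(w)^*(a_j-\lambda_j)e(w).
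\]
By \eqref{eq:key}, we have $e(w)\in L(x(w))$, and therefore
\begin{equation}
\label{eq:PhiInL}
\Phi_j(w,\lambda)\in L(x(w)) \quad\text{for $j=1,\ldots,n$.}
\end{equation}
Since $\pi(e(w))=1$, we have $\pi(\Phi_j(w,\lambda))=\lambda_j1$.
We thus obtain a continuous polynomial map between real Banach spaces
\[
\Phi=(\Phi_1,\ldots,\Phi_n)\colon A_\sa^n\oplus\RR^n\to (A^+)_\sa^n.
\]

As $e(w)=e(0)+O(\|w\|^2)$, the derivative of $\Phi$ at the origin is
\[
(w,\lambda)\mapsto\big(w_j+\lambda_je(0)^*e(0)\big)_{j=1}^n.
\]
This is an isomorphism because $e(0)^*e(0)\in 1+A$.
By the inverse function theorem, $\Phi$ maps every neighborhood of the origin onto a set with nonempty interior.
The set $\Lg_n(A^+)_\sa$ is dense since $\rr(A)\leq n-1$.
Hence there are arbitrarily small $(w,\lambda)$ such that $\Phi(w,\lambda)$ is unimodular, and then $L(x(w))=E$ by \eqref{eq:PhiInL}.
\end{proof}

\begin{thm}
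\label{prp:main}
Let $0\to A\to E\to B\to 0$ be an extension of \ca{s}.
Then
\[
\rr(E)\leq\max\{\rr(A)+1,\rr(B)\} \andSep
\rr(E)\leq\max\{\rr(A),\rr(B)+1\}.
\]
Consequently, $\rr(E)=\max\{\rr(A),\rr(B)\}$ if $\rr(A)\neq\rr(B)$, and $\rr(E)\in\{n,n+1\}$ if $\rr(A)=\rr(B)=n$.
\end{thm}
\begin{proof}
Passing to $0\to A\to E^+\to B^+\to 0$ changes none of the real ranks, so we may assume that we are in the setting of Paragraph~\ref{pgr:setting}.

Let $n\in\NN$.
If $\rr(A)<n$ and $\rr(B)\leq n$, then the $(n+1)$-tuples with unimodular image are dense, and they are approximable by Proposition~\ref{prp:key}.
If $\rr(A)\leq n$ and $\rr(B)<n$, then the $(n+1)$-tuples as in Lemma~\ref{prp:shear}(2) are dense, and they are approximable as well.
In both cases $\rr(E)\leq n$.
This proves the two estimates, and the last statement follows from them and \eqref{eq:lower}.
\end{proof}

The loss of one dimension does not accumulate in iterated extensions.

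\begin{cor}
Let $(I_\alpha)_{\alpha\leq\beta}$ be a composition series, possibly transfinite, of a \ca{} $E$, and set $n:=\sup_{\alpha<\beta}\rr(I_{\alpha+1}/I_\alpha)$.
Then $n\leq\rr(E)\leq n+1$.
\end{cor}
\begin{proof}
The lower bound follows from \eqref{eq:lower}.
We get $\rr(I_\alpha)\leq n+1$ by transfinite induction.
The second estimate of Theorem~\ref{prp:main} handles successor ordinals, and an upper bound for the real rank passes to inductive limits.
\end{proof}

The next result answers \cite[Question~4.5]{Thi25}.

\begin{cor}
\label{prp:multiplier}
Let $0\to A\to E\to B\to 0$ be an extension such that $E$ is $\sigma$-unital and $\rr(M(A))=0$.
Then $\rr(M(E))=\rr(M(B))$.
\end{cor}
\begin{proof}
If $\rr(M(B))=0$, this is \cite[Theorem~4.8]{BP09}.
In general, there is an extension $0\to J\to M(E)\to M(B)\to 0$ in which $J$ is a hereditary sub-\ca{} of $M(A)$; see \cite[Paragraph~4.1 and Lemma~4.2]{Thi25}.
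Then $\rr(J)=0$ by \cite[Corollary~2.8]{BP91}, and Theorem~\ref{prp:main} covers the case $\rr(M(B))\geq 1$.
\end{proof}

\section{A lifting criterion}
\label{sec:lifting}

In this section we prove Theorem~\ref{thmB}.
The main step is to show that, if $\rr(A)\leq n$, then approximability of an $(n+1)$-tuple depends only on its image in $B$; see Proposition~\ref{prp:translation}.
We begin by observing that approximations can be made without changing this image.

\begin{lma}
\label{prp:coset}
Let $x\in E_\sa^{n+1}$ be approximable, and assume that $\pi(x)$ is unimodular.
Then $x$ is a limit of unimodular lifts of $\pi(x)$.
\end{lma}
\begin{proof}
There is a constant $C$ such that, for all $y$ close to $x$, the element $\pi(\sum_l y_l^2)$ has an inverse of norm less than $C$.
Let $y$ be such a tuple that is also unimodular, and lift this inverse to $z\in E$ with $\|z\|\leq C$.
Set
\[
e:=z\sum_{l=0}^n y_l^2 \andSep
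y_j':=y_j+e^*(x_j-y_j)e.
\]
Since $\pi(e)=1$, we have $\pi(y')=\pi(x)$.
Viewing tuples as columns, we have $y'=(1+R)y$, where $R\in M_{n+1}(E)$ has entries $R_{jl}=e^*(x_j-y_j)zy_l$.
As $y\to x$, we get $R\to 0$ and $y'\to x$.
Once $\|R\|<1$, we have $L(y')=L(y)=E$.
\end{proof}

The proof of the next lemma is modeled on the Birman--Schwinger principle, which for invertible $b$ and positive $k$ relates the kernel of $b-k$ to the kernel of $1-k^{1/2}b^{-1}k^{1/2}$.

\begin{lma}
\label{prp:BS}
Assume that $\rr(A)\leq n$.
Let $(b,a_1,\ldots,a_n)\in\Lg_{n+1}(E)_\sa$, and let $k\in A$ be positive.
Then $(b-k,a_1,\ldots,a_n)$ is approximable.
\end{lma}
\begin{proof}
The element $c:=b+i\sum_ja_j^2$ is invertible by Lemma~\ref{prp:dissipative}.
Set
\[
v:=c^{-1}k^{1/2}\in A, \qquad
p:=1-v^*bv, \qquad
g:=v+c^{-1}p^2=c^{-1}(k^{1/2}+p^2).
\]
A vector annihilated by the positive element $k^{1/2}+p^2$ is annihilated by $v$ and by $p$, and hence by $p+v^*bv=1$.
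Thus $k^{1/2}+p^2$ is invertible, and so is $g$.
Consider
\[
y:=(p,\ g^*a_1g,\ \ldots,\ g^*a_ng).
\]
Since $\pi(p)=1$, this tuple is approximable by Lemma~\ref{prp:shear}(1).

For $y'\in E_\sa^{n+1}$ close to $y$, we successively define
\begin{align*}
g'&:=v+c^{-1}(y_0')^2, &
a_j'&:=(g'^{\,-1})^*\,y_j'\,g'^{\,-1} \quad (j=1,\ldots,n),\\
s'&:=y_0'+v^*bv, &
c'&:=b+i\sum_j(a_j')^2,
\end{align*}
and
\[
b':=b-c'v\,s'^{\,-1}v^*c'^{\,*}.
\]
For $y'=y$ we have $g'=g$, $a_j'=a_j$, $s'=1$, $c'=c$, and $b'=b-k$.
Hence, for $y'$ near $y$, the elements $g'$, $s'$ and $c'$ are invertible, and $x':=(b',a_1',\ldots,a_n')$ is a self-adjoint tuple that tends to $(b-k,a_1,\ldots,a_n)$ as $y'\to y$.
It remains to show that $x'$ is unimodular whenever $y'$ is.

Let $\xi$ be a null vector of $x'$.
Since $a_j'\xi=0$ for all $j$, we have $c'\xi=c'^{\,*}\xi=b\xi$.
Set $\eta:=s'^{\,-1}v^*b\xi$.
Then
\[
0=b'\xi=c'(\xi-v\eta),
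\]
so $\xi=v\eta$, and in particular $\eta\neq 0$.
It follows that $s'\eta=v^*bv\eta$, which means that $y_0'\eta=0$.
Therefore $g'\eta=v\eta=\xi$, and $y_j'\eta=g'^{\,*}a_j'\xi=0$ for $j=1,\ldots,n$.
Thus $\eta$ is a null vector of $y'$.
\end{proof}

\begin{prp}
\label{prp:translation}
Assume that $\rr(A)\leq n$.
If $x\in E_\sa^{n+1}$ is approximable, then so is every tuple in $x+A_\sa^{n+1}$.
\end{prp}
\begin{proof}
Permutations and sign changes of the entries preserve unimodularity.
Hence Lemma~\ref{prp:BS} shows that adding a positive or a negative element of $A$ to one entry sends unimodular tuples to approximable ones.
By continuity, it sends approximable tuples to approximable ones.
Translation by an element of $A_\sa^{n+1}$ is a composition of $2n+2$ such operations.
\end{proof}

\begin{thm}
\label{prp:criterion}
Let $0\to A\to E\to B\to 0$ be an extension of \ca{s}, and let $n\in\NN$.
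Then the following are equivalent:
\begin{enumerate}
\item
$\rr(E)\leq n$.
\item
$\rr(A)\leq n$, $\rr(B)\leq n$, and $\Lg_{n+1}(E^+)_\sa\to\Lg_{n+1}(B^+)_\sa$ is surjective.
\end{enumerate}
\end{thm}
\begin{proof}
We apply the preceding results to the ideal $A$ in $E^+$.
By \eqref{eq:lower} and Lemma~\ref{prp:coset}, (1) implies~(2).
Assume~(2).
The $(n+1)$-tuples in $E^+$ with unimodular image are dense.
Each of them differs from a unimodular tuple by an element of $A_\sa^{n+1}$, and is therefore approximable by Proposition~\ref{prp:translation}.
\end{proof}

\section{The extension real rank}
\label{sec:xrr}

We now turn to Theorem~\ref{thmD}.
As an application, we compute the real rank of all extensions in which the ideal is stable or has real rank zero; see Corollary~\ref{prp:formula}.

\begin{dfn}[{Thiel, \cite[Definition~3.1]{Thi23}}]
A \ca{} $A$ has property $(\Lambda_n)$ if every $x\in M(A)_\sa^{n+1}$ with unimodular image in $M(A)/A$ is a limit of unimodular tuples in $x+A_\sa^{n+1}$.
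The \emph{extension real rank} $\xrr(A)$ is the infimum of those $n$ such that $(\Lambda_m)$ holds for all $m\geq n$.
\end{dfn}

The first statement below extends \cite[Theorem~5.2]{Thi23} from $n=0$ to all~$n$.
The implication from $(\Lambda_n)$ to $(\Lambda_{n+1})$ was left open in \cite[Remark~3.4]{Thi23}.

\begin{thm}
\label{prp:xrr}
Let $A$ be a \ca{}, and let $n\in\NN$.
\begin{enumerate}
\item
$A$ has $(\Lambda_n)$ if and only if $\rr(A)\leq n$ and every unimodular $(n+1)$-tuple in $M(A)/A$ lifts to a unimodular tuple in $M(A)$.
\item
If $\rr(A)<n$, then $A$ has $(\Lambda_n)$.
\end{enumerate}
In particular, $(\Lambda_n)$ implies $(\Lambda_{n+1})$, and $\rr(A)\leq\xrr(A)\leq\rr(A)+1$.
\end{thm}
\begin{proof}
For unital $A$, property $(\Lambda_n)$ just says that $\rr(A)\leq n$, and the statements are clear.
Otherwise, we are in the setting of Paragraph~\ref{pgr:setting} with $E=M(A)$.
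Property $(\Lambda_n)$ implies $\rr(A)\leq n$ by \cite[Lemma~3.9]{Thi23}, and it obviously yields unimodular lifts.
The converse in~(1) follows from Proposition~\ref{prp:translation} and Lemma~\ref{prp:coset}.
Statement~(2) follows from Proposition~\ref{prp:key} and Lemma~\ref{prp:coset}.
The remaining claims follow by combining (1) and~(2).
\end{proof}

Brown's proof of \cite[Corollary~3.15]{Bro16} gives the next result for separable algebras with an approximate unit of projections and the Corona Factorization Property; see \cite[Proposition~5.14]{Thi23}.
Like him, we perturb by an operator that connects the approximate kernel to a distant copy of it.
The identity \eqref{eq:key} makes the extra hypotheses unnecessary.

\begin{thm}
\label{prp:stable}
Every stable \ca{} $A$ satisfies $\xrr(A)\leq 1$.
\end{thm}
\begin{proof}
We may assume that $A\neq 0$.
Write $A=A_0\otimes\KK$.
Tensoring the unit with powers of the unilateral shift, we obtain isometries $S_m\in M(A)$ with $\|S_m^*a\|\to 0$ for every $a\in A$.

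Let $n\geq 1$, and let $x=(b,a_1,\ldots,a_n)$ be a tuple in $M(A)$ with unimodular image.
We use the notation of Paragraph~\ref{pgr:perturbation}.
By Lemma~\ref{prp:dissipative}, there is $z\in M(A)$ such that $k:=1-zc$ belongs to $A$.
Set $C:=4\|z\|$.
Given $t>0$, choose a positive contraction $h\in A$, and then an isometry $S\in M(A)$, such that
\[
\|(1-h)k\|\leq t, \qquad \|S^*h\|\leq t, \qquad \|S^*a_1k\|\leq t^2.
\]
Set $w_1:=t(Sh+hS^*)\in A_\sa$ and $w:=(w_1,0,\ldots,0)$.
Then $\|w\|\leq 2t$.
It suffices to show that $x(w)$ is unimodular for all small $t$.

Suppose that $\xi$ is a null vector of $x(w)$ of norm one.
By \eqref{eq:key}, we have $c\xi=iw_1^2\xi$.
Hence $\|\xi-k\xi\|\leq Ct^2$, and consequently $\|\xi-h\xi\|\leq Ct^2+t$.
Further,
\[
0=S^*(a_1+w_1)\xi=S^*a_1\xi+th\xi+tS^*hS^*\xi,
\]
which gives
\[
t\|h\xi\|\leq\|S^*a_1k\|+\|a_1\|\|\xi-k\xi\|+t\|S^*h\|\leq(2+C\|a_1\|)t^2.
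\]
Altogether, $1\leq\|h\xi\|+\|\xi-h\xi\|\leq(3+C\|a_1\|)t+Ct^2$.
This fails for small~$t$.
\end{proof}

\begin{cor}
\label{prp:formula}
Let $0\to A\to E\to B\to 0$ be an extension in which $A$ is stable or has real rank zero.
If $\rr(A)=\rr(B)=0$ and the index map $K_0(B)\to K_1(A)$ is nonzero, then $\rr(E)=1$.
In all other cases, $\rr(E)=\max\{\rr(A),\rr(B)\}$.
\end{cor}
\begin{proof}
By Theorems~\ref{prp:xrr} and~\ref{prp:stable}, we have $\xrr(A)\leq 1$, so $\rr(E)\leq\max\{1,\rr(B)\}$ by \eqref{eq:Thiel}.
Together with \eqref{eq:lower}, this settles the case that $\rr(A)$ or $\rr(B)$ is nonzero.
If both are zero, then $\rr(E)=0$ exactly when the index map vanishes, by \cite[Proposition~4]{LR95}.
\end{proof}

\section{Extensions that increase the real rank}
\label{sec:examples}

In this section we prove Theorem~\ref{thmC}.
We use homogeneous \ca{s} over manifolds whose dimension equals the codimension of the non-unimodular tuples of matrices.
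A tuple that is unimodular on the boundary then has an integer degree.
We show that it is approximable if its degree is zero and the set where it fails to be unimodular is connected; see Lemma~\ref{prp:cancel}.
The connecting maps of the inductive system are chosen to make these sets connected, while preserving a tuple of degree~$\pm1$.

We use standard transversality and oriented intersection theory as in \cite{Hir76}.
Until Theorem~\ref{prp:sharp}, we fix $n\geq 1$.

\begin{pgr}
\label{pgr:strata}
For $N\geq 1$, let $H_N:=(M_N(\CC))_\sa^{n+1}$.
We view $y\in H_N$ as an operator $\CC^N\to(\CC^N)^{n+1}$, so that $\ker y=\bigcap_j\ker y_j$.
Let $\Sigma\subseteq H_N$ be the closed set of non-unimodular tuples, and let $\Sigma^r$ be the set of tuples with $\dim\ker y=r$, for $r=1,\ldots,N$.
The following count underlies the formula of Beggs and Evans \cite{BE91} for the real rank of $M_N(C(X))$.

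The set $\Sigma^r$ is a submanifold, which fibers over the Grassmannian of $r$-planes with fiber the open set $H_{N-r}\setminus\Sigma$.
Its codimension is
\[
(n+1)(2Nr-r^2)-2r(N-r)=2nNr-(n-1)r^2.
\]
For $r=1$, this is
\[
d=d(N):=n(2N-1)+1.
\]
For $2\leq r\leq N$, it exceeds $d$ by $(r-1)\big(2nN-(n-1)(r+1)\big)\geq 2N\geq 4$.

Assume now that $N\geq 2$, so that $d\geq 4$.
The manifold $\Sigma^1$ is an open subset of a vector bundle over the simply connected manifold $\CP^{N-1}$, and hence is orientable.
We fix an orientation of its normal bundle in $H_N$.
It is invariant under conjugation by the connected group $U(N)$.
\end{pgr}

\begin{pgr}
\label{pgr:degree}
Let $N\geq 2$, let $X$ be a compact, oriented, smooth manifold of dimension $d=d(N)$ with boundary, and let $V$ be a smooth hermitian vector bundle of rank $N$ over $X$.
Let $\Gamma(X,V)$ be the \ca{} of continuous sections of $\End(V)$.
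An $(n+1)$-tuple $g$ in $\Gamma(X,V)$ is a section of a bundle with fiber $H_N$, in which $\Sigma$ and the $\Sigma^r$ define subbundles.
Set
\[
Z(g):=\{q\in X: g(q)\in\Sigma\}.
\]
Then $g$ is unimodular if and only if $Z(g)$ is empty.

We call $g$ \emph{generic} if $Z(g)$ is a finite subset of $X\setminus\partial X$ and if, at every $q\in Z(g)$, we have $g(q)\in\Sigma^1$ and $g$ is smooth near $q$ and transverse to $\Sigma^1$.
If $Z(g)\cap\partial X=\emptyset$, then $g$ is a limit of generic tuples that agree with $g$ on $\partial X$.
We let $\deg(g)$ be the oriented intersection number with $\Sigma^1$ of such a generic tuple.
The sets $\Sigma^r$ with $r\geq 2$ have codimension greater than $d+1$, so a homotopy in general position avoids them.
The usual cobordism argument therefore shows that $\deg(g)$ is well defined, and invariant under homotopies that stay unimodular on $\partial X$.
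In particular, $\deg(g)$ depends only on $g|_{\partial X}$, and it is zero if $g|_{\partial X}$ has a unimodular extension to~$X$.

Taking $X$ to be a disc, we obtain a degree for maps $S^{d-1}\to H_N\setminus\Sigma$, which is additive on $\pi_{d-1}(H_N\setminus\Sigma)$.
A \emph{meridian} is the boundary of a small, positively oriented $d$-disc that is transverse to $\Sigma^1$ at its center.
It has degree one.
\end{pgr}

We write $\Omega_\varepsilon(y)$ for the open ball of radius $\varepsilon$ around $y$ in $H_N$.

\begin{lma}
\label{prp:local}
Let $N\geq 2$, $y\in\Sigma$ and $\varepsilon>0$.
\begin{enumerate}
\item
The set $\Omega_\varepsilon(y)\setminus\Sigma$ is simply connected, and there are maps of every degree from $S^{d-1}$ into it.
\item
Every map $S^{d-1}\to\Omega_\varepsilon(y)\setminus\Sigma$ of degree zero is null-homotopic as a map to $\Omega_{2\varepsilon}(y)\setminus\Sigma$.
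\end{enumerate}
\end{lma}
\begin{proof}
(1)
Simple connectivity follows from general position, since $d\geq 4$.
Choose a line in $\ker y$, and perturb $y$ on its orthogonal complement to become unimodular there.
This shows that $\Omega_\varepsilon(y)$ meets $\Sigma^1$.
Hence it contains a meridian, and we take multiples of it.

(2)
Claim: \emph{The set $\Omega_\varepsilon(y)\cap\Sigma^1$ lies in one path component of $\Omega_{2\varepsilon}(y)\cap\Sigma^1$.}

For $\ell\in\CP^{N-1}$, let $p_\ell$ be the projection onto $\ell$.
The set $O:=\{\ell:\|yp_\ell\|<\varepsilon\}$ is open.
It is also path connected.
Indeed, fix a unit vector $\xi_0\in\ker y$.
Any $\ell\in O$ is spanned by a unit vector $\xi$ with $\langle\xi,\xi_0\rangle\geq 0$.
For $t\geq 0$ we have $\|\xi+t\xi_0\|\geq 1$ and $y(\xi+t\xi_0)=y\xi$, so the lines spanned by these vectors join $\ell$ to $\CC\xi_0$ within~$O$.

For $\ell=\CC\xi\in O$ with $\|\xi\|=1$, write $p=p_\ell$ and set $y^\ell_j:=(1-p)y_j(1-p)$.
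Then $y_j-y_j^\ell=y_jp+py_j(1-p)$.
The column with entries $py_j(1-p)$ has norm at most $(\sum_j\|y_j\xi\|^2)^{1/2}=\|yp\|$, and so $\|y-y^\ell\|<2\varepsilon$.
The set
\[
T:=\big\{(\ell,y'):\ell\in O,\ y'\in\Omega_{2\varepsilon}(y),\ \ell\subseteq\ker y'\big\}
\]
is open in a vector bundle over $O$ with fiber $H_{N-1}$.
It has convex fibers and contains the continuous section $\ell\mapsto y^\ell$, so it is a connected manifold.
The pairs with $\ker y'\neq\ell$ form a closed subset that is a finite union of submanifolds of codimension at least $d(N-1)\geq 2$.
Its complement in $T$ is therefore path connected.
The image of this complement under $(\ell,y')\mapsto y'$ lies in $\Omega_{2\varepsilon}(y)\cap\Sigma^1$.
It contains $\Omega_\varepsilon(y)\cap\Sigma^1$, because $\|yp_\ell\|\leq\|y-y'\|$ whenever $\ell\subseteq\ker y'$.
This proves the claim.

By the claim, the meridians at all points of $\Omega_\varepsilon(y)\cap\Sigma^1$ represent the same class $\mu\in\pi_{d-1}(\Omega_{2\varepsilon}(y)\setminus\Sigma)$.
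Base points play no role here, by~(1).
Given a map $f\colon S^{d-1}\to\Omega_\varepsilon(y)\setminus\Sigma$, extend it to a generic map from the disc to the convex set $\Omega_\varepsilon(y)$.
Removing small discs around the finitely many points that are mapped to~$\Sigma$, we see that $[f]=\deg(f)\mu$.
\end{proof}

The next lemma is a version of Hopf's degree theorem with control on the norm.

\begin{lma}
\label{prp:cancel}
Let $X$ and $V$ be as in Paragraph~\ref{pgr:degree}, and let $g\in\Gamma(X,V)_\sa^{n+1}$.
Assume that $Z(g)$ is connected and disjoint from $\partial X$, and that $\deg(g)=0$.
Then $g$ is a limit of unimodular tuples that agree with $g$ on $\partial X$.
\end{lma}
\begin{proof}
We may assume that $Z(g)\neq\emptyset$.
Let $\varepsilon>0$.
The points $q\in X\setminus\partial X$ at which $g(q)$ has distance less than $\varepsilon$ from $\Sigma$ form an open set.
Let $U$ be its component containing $Z(g)$.
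Choose a generic tuple $h$ that agrees with $g$ on $\partial X$, and that is so close to $g$ that $\|g-h\|<\varepsilon$ and $Z(h)\subseteq U$.

Step~1: A chain of blocks.
As $U$ is a connected manifold of dimension at least four, the finite set $Z(h)$ lies in the interior of a smoothly embedded arc in $U$.
Take a closed tubular neighborhood $D\subseteq U$ of the arc, and a unitary trivialization of $V$ over~$D$.
After making $D$ thinner and subdividing the arc, we can write
\[
D=[0,m]\times\DD^{d-1}, \qquad D_i:=[i-1,i]\times\DD^{d-1} \quad (i=1,\ldots,m),
\]
such that $g(D_i)$ has diameter less than $\varepsilon$ and $Z(h)\cap\partial D_i=\emptyset$ for each~$i$.
Choose $y^{(i)}\in\Sigma$ with $\|g(i,0)-y^{(i)}\|<\varepsilon$.
Then
\[
g(D_i)\subseteq\Omega_{2\varepsilon}(y^{(i)}), \qquad
h(D_i)\subseteq\Omega_{3\varepsilon}(y^{(i)}), \qquad
\|y^{(i)}-y^{(i+1)}\|<3\varepsilon.
\]
The degrees of the maps $h|_{\partial D_i}$ add up to $\deg(h)=0$.

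Step~2: Making each degree zero.
We modify the restriction of $h$ to $\bigcup_i\partial D_i$.
For $i<m$, consider the wall $\{i\}\times\DD^{d-1}$.
By Lemma~\ref{prp:local}(1), we can change the map on the interior of this wall by adding a sphere in $\Omega_{3\varepsilon}(y^{(i)})\setminus\Sigma$ of any degree.
The wall inherits opposite orientations from $D_i$ and $D_{i+1}$.
So this adds an arbitrary integer to the degree on $\partial D_i$ and subtracts it from the degree on $\partial D_{i+1}$.
Doing this for $i=1,\ldots,m-1$ in turn, we make the degrees on $\partial D_1,\ldots,\partial D_{m-1}$ zero.
The sum of the degrees is unchanged, so the degree on $\partial D_m$ is then zero as well.

Step~3: Filling in the blocks.
The modified map agrees with $h$ on $\partial D$, and it sends $\partial D_i$ into $\Omega_{6\varepsilon}(y^{(i)})\setminus\Sigma$.
By Lemma~\ref{prp:local}(2), it extends to a map $D_i\to\Omega_{12\varepsilon}(y^{(i)})\setminus\Sigma$ for each~$i$.
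Using $h$ outside $D$, we obtain a unimodular tuple that agrees with $g$ on $\partial X$ and has distance at most $14\varepsilon$ from~$g$.
\end{proof}

\begin{pgr}
\label{pgr:construction}
We now describe the building blocks, following \cite{Vil99}.
For $k\in\NN$, set
\[
N_k:=2^k, \qquad
Y_k:=\prod_{l=0}^{k-1}\CP^{nN_l}, \qquad
X_k:=\DD^{n+1}\times Y_k,
\]
where $\DD^{n+1}$ is the closed unit ball in $\RR^{n+1}$ and $Y_0$ is a point.
Let $\zeta_l$ be the pullback to $X_k$ of the hyperplane bundle over the factor $\CP^{nN_l}$, and set
\[
V_k':=\bigoplus_{l=0}^{k-1}\CC^{N_l}\otimes\zeta_l \andSep
V_k:=\CC\oplus V_k'.
\]
Then $V_k$ has rank $N_k$, and $\dim X_k=n+1+2n(N_k-1)=d(N_k)$.
Restriction to $\partial X_k=S^n\times Y_k$ gives an extension
\[
0\to A_k\to E_k\to B_k\to 0, \qquad
E_k:=\Gamma(X_k,V_k), \quad B_k:=\Gamma(\partial X_k,V_k).
\]
The algebra $A_k^+$ consists of the sections that are a constant scalar on the boundary.

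Let $e_0:=(1,0,\ldots,0)\in S^n$.
A connecting map will depend on a number $R\in(0,1)$ and on a path $\gamma\colon[0,1]\to X_k$ with $\gamma(1)\in\{e_0\}\times Y_k$.
Choose a unitary trivialization of $\gamma^*V_k$, so that $f\circ\gamma$ takes values in $M_{N_k}(\CC)$ for $f\in E_k$.
Define $\tau\colon X_k\to[0,1]$ by $\tau(t,y):=\max\{0,(|t|-R)/(1-R)\}$.
Using that $X_{k+1}=X_k\times\CP^{nN_k}$ and $V_{k+1}=V_k\oplus(\CC^{N_k}\otimes\zeta_k)$, define $\varphi_k\colon E_k\to E_{k+1}$ by
\[
\varphi_k(f)(q,z):=f(q)\oplus\big(f(\gamma(\tau(q)))\otimes 1_{\zeta_k}\big),
\qquad q\in X_k,\ z\in\CP^{nN_k}.
\]
This is a unital, injective $*$-homomorphism.
Since $\gamma\circ\tau$ maps $\partial X_k$ to the point $\gamma(1)\in\partial X_k$, we have $\varphi_k(A_k)\subseteq A_{k+1}$.
We write $\varphi_{k,l}:=\varphi_{k-1}\circ\ldots\circ\varphi_l$ for $l\leq k$.
\end{pgr}

\begin{lma}
\label{prp:step}
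Let $f$ be an $(n+1)$-tuple in $A_k^+$ whose boundary value $\lambda\in\RR^{n+1}$ is nonzero.
Then $R$ and $\gamma$ can be chosen such that $\varphi_k(f)$ is approximable in $A_{k+1}^+$.
\end{lma}
\begin{proof}
If $Z(f)$ is empty, then any choice works.
Otherwise, $Z(f)$ is a nonempty compact subset of the interior of $X_k$.
Choose $R$ such that $Z(f)$ is contained in $K:=\{(t,y)\in X_k:|t|\leq R\}$.
Take a path from $\{e_0\}\times Y_k$ to $Z(f)$, stop it when it first reaches $Z(f)$, and let $\gamma$ be its reverse.
Then $\gamma(s)\in Z(f)$ if and only if $s=0$.
Since $\tau^{-1}(0)=K$, it follows that
\[
Z(\varphi_k(f))=K\times\CP^{nN_k},
\]
which is connected and disjoint from the boundary.
On the boundary, $\varphi_k(f)$ is the constant $\lambda$, so its degree is zero.
By Lemma~\ref{prp:cancel}, it is a limit of unimodular tuples with boundary value $\lambda$, and these lie in $A_{k+1}^+$.
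\end{proof}

\begin{lma}
\label{prp:degreeOne}
Let $x=(t_0,\ldots,t_n)$ be the tuple of coordinate functions in $E_0=C(\DD^{n+1})$, and let $k\geq 1$.
For any choice of connecting maps, $x^{(k)}:=\varphi_{k,0}(x)$ satisfies $\sum_j(x_j^{(k)})^2=1$ on $\partial X_k$, and $\deg(x^{(k)})=\pm1$.
\end{lma}
\begin{proof}
With respect to $V_k=\CC\oplus V_k'$, we have
\begin{equation}
\label{eq:boundary}
x^{(k)}=(t_0\oplus 1,\ t_1\oplus 0,\ \ldots,\ t_n\oplus 0) \quad\text{on $\partial X_k$.}
\end{equation}
This follows by induction, since \eqref{eq:boundary} implies that $x^{(k)}$ is the scalar tuple $e_0$ on $\{e_0\}\times Y_k$.
The first claim follows.

The bundle $(V_k')^{\oplus n}$ is the sum of the bundles $\zeta_l^{\oplus nN_l}$.
Taking all but one of the homogeneous coordinates on each factor $\CP^{nN_l}$, we obtain a section $\sigma=(\sigma_1,\ldots,\sigma_n)$ of $(V_k')^{\oplus n}$ over $Y_k$ that has exactly one zero $y_*$, and this zero is nondegenerate.
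With $\rho(t):=1-|t|^2$, set
\[
g_0:=\begin{pmatrix}t_0&0\\0&1\end{pmatrix} \andSep
g_j:=\begin{pmatrix}t_j&\rho(t)\sigma_j(y)^*\\ \rho(t)\sigma_j(y)&0\end{pmatrix}
\quad\text{for $j=1,\ldots,n$.}
\]
Then $g=x^{(k)}$ on $\partial X_k$, so the two tuples have the same degree.

The kernel of $g_0$ is contained in the summand $\CC$.
Hence $g(t,y)\in\Sigma$ if and only if $t=0$ and $\sigma(y)=0$.
Thus $Z(g)=\{(0,y_*)\}$, and the value of $g$ at this point is $(0\oplus1,0,\ldots,0)\in\Sigma^1$.
Differentiating the equations $u_j\xi=0$, which describe the tuples $u\in\Sigma^1$ together with a vector $\xi$ spanning the kernel, we find the tangent space of $\Sigma^1$ at this value.
It consists of the tuples in which all $n+1$ upper left entries and the last $n$ lower left entries vanish.
For $g$, these entries form the map $(t,y)\mapsto(t,\rho(t)\sigma(y))$, whose derivative at $(0,y_*)$ is invertible.
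So $g$ is generic, and $\deg(g)=\pm1$.
\end{proof}

\begin{thm}
\label{prp:sharp}
For every $n\in\NN$ there is an extension $0\to A\to E\to B\to 0$ of separable, nuclear \ca{s} such that
\[
\rr(A)=\rr(B)=n \andSep \rr(E)=\xrr(A)=n+1.
\]
\end{thm}
\begin{proof}
The case $n=0$ is known.
Let $A$ be a stable Kirchberg algebra with $K_1(A)\neq 0$.
By \cite[Example~5.13 and Corollary~5.6]{Thi23}, we have $\rr(A)=0$ and $\xrr(A)=1$, and some projection $p\in M(A)/A$ does not lift to a projection.
The preimage $E\subseteq M(A)$ of $B:=C^*(1,p)$ has real rank one by Theorems~\ref{prp:main} and~\ref{prp:criterion}.

Let $n\geq 1$.
The algebras $A_k$ are separable and do not depend on the connecting maps.
We can thus choose, for every $k$, an index $l(k)\leq k$ and an $(n+1)$-tuple $f_k$ in $A_{l(k)}^+$ with nonzero boundary value, in such a way that $\{f_k:l(k)=l\}$ is dense in $(A_l^+)_\sa^{n+1}$ for each~$l$.
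Define $\varphi_0,\varphi_1,\ldots$ recursively, where $\varphi_k$ is obtained by applying Lemma~\ref{prp:step} to $\varphi_{k,l(k)}(f_k)$.
The inductive limit of the extensions $0\to A_k\to E_k\to B_k\to 0$ is an extension $0\to A\to E\to B\to 0$ of separable, nuclear \ca{s}.

The images of the tuples $f_k$ are dense in $(A^+)_\sa^{n+1}$, and they are approximable in $A^+$ by construction.
Hence $\rr(A)\leq n$.
The manifold $\partial X_k$ has dimension $d(N_k)-1$, so a section over it in general position avoids $\Sigma$.
Thus $\rr(B_k)\leq n$ for all~$k$, and therefore $\rr(B)\leq n$.

Suppose that $\rr(E)\leq n$.
Then there is a unimodular tuple $u$ in $E$ with $\|u-x\|<1$, where $x$ is as in Lemma~\ref{prp:degreeOne}.
Since unimodularity is an open condition, we may assume that $u$ lies in $E_k$ for some $k\geq 1$.
It is then unimodular in $E_k$, so $\deg(u)=0$.
On the other hand, the column $x^{(k)}$ is an isometry at every point of $\partial X_k$, so the segment from $x^{(k)}$ to $u$ stays unimodular on $\partial X_k$.
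This gives $\deg(u)=\deg(x^{(k)})=\pm1$, a contradiction.

Thus $\rr(E)\geq n+1$.
Theorem~\ref{prp:main} now forces $\rr(A)=\rr(B)=n$ and $\rr(E)=n+1$.
Finally, $\xrr(A)\geq n+1$ by \eqref{eq:Thiel}, and $\xrr(A)\leq n+1$ by Theorem~\ref{prp:xrr}.
\end{proof}

\begin{rmk}
Direct sums of commutative \ca{s} realize $\rr(E)=\max\{\rr(A),\rr(B)\}$ for all values of $\rr(A)$ and $\rr(B)$.
Together with Theorem~\ref{prp:sharp}, this shows that every triple of real ranks allowed by Theorem~\ref{prp:main} occurs.
Likewise, both values of $\xrr(A)$ allowed by Theorem~\ref{prp:xrr} occur for every finite value of $\rr(A)$, the smaller one for all unital~$A$.
\end{rmk}

For $n=0$, the ideal in Theorem~\ref{prp:sharp} is simple.
Our construction does not provide this for larger $n$.

\begin{qst}
Is there a simple \ca{} $A$ with $1\leq\rr(A)<\xrr(A)$?
\end{qst}

\begin{thebibliography}{Bro16}

\bibitem[BE91]{BE91}
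E.~J. Beggs and D.~E. Evans, \emph{The real rank of algebras of matrix valued functions}, Internat. J. Math. \textbf{2} (1991), 131--138.

\bibitem[Bro16]{Bro16}
L.~G. Brown, \emph{On higher real and stable ranks for CCR $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7461--7475.

\bibitem[BP91]{BP91}
L.~G. Brown and G.~K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem[BP09]{BP09}
L.~G. Brown and G.~K. Pedersen, \emph{Limits and $C^*$-algebras of low rank or dimension}, J. Operator Theory \textbf{61} (2009), 381--417.

\bibitem[Elh95]{Elh95}
N.~Elhage Hassan, \emph{Rang r\'eel de certaines extensions}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3067--3073.

\bibitem[Hir76]{Hir76}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics, vol.~33, Springer, 1976.

\bibitem[LR95]{LR95}
H.~Lin and M.~R{\o}rdam, \emph{Extensions of inductive limits of circle algebras}, J. London Math. Soc. (2) \textbf{51} (1995), 603--613.

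\bibitem[Rie83]{Rie83}
M.~A. Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem[Thi23]{Thi23}
H.~Thiel, \emph{Real rank of extensions of $C^*$-algebras}, arXiv:2311.03403.

\bibitem[Thi25]{Thi25}
H.~Thiel, \emph{Real rank of some multiplier algebras}, Israel J. Math. (2025), doi:10.1007/s11856-025-2864-5, arXiv:2402.01022.

\bibitem[Vil99]{Vil99}
J.~Villadsen, \emph{On the stable rank of simple $C^*$-algebras}, J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\end{thebibliography}

\end{document}
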